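\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{exa}{Example 1 (part A)}
\newtheorem*{exb}{Example 1 (part B)}
\newtheorem*{exc}{Example 1 (part C)}
\newtheorem*{exd}{Example 2}

\begin{document}

\title{Exact graphical criteria for nonnegative solutions to linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

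\begin{abstract}
We ask when the solution to a square linear system over a partially ordered ring is nonnegative, meaning that its components are quotients of nonnegative ring elements. S\'aez, Feliu and Wiuf proved that this is so if the Laplacian of the system comes from a P-graph, a signed multidigraph subject to two conditions on its cycles. We replace this sufficient condition by a necessary and sufficient one. For any edge-coloured multidigraph that prescribes the form of the columns, we decide in polynomial time whether all nonsingular systems of that form have a nonnegative solution, and we show that the answer over the reals is valid over every partially ordered ring. For P-graphs it follows that one cycle condition is superfluous and that the other is needed only for cycles of positive edges, where, under a reachability assumption, it is also necessary. We further obtain a test on the matrix entries that covers all P-graphs, and a stronger criterion for systems in block form.
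\end{abstract}

\section{Introduction}

Linear systems with symbolic coefficients appear whenever variables are eliminated from the steady state equations of a reaction network \cite{FW,Gun}. The unknowns are then concentrations, and the elimination is useful only if the solution is nonnegative for all values of the parameters. One would like to read this property from a graph, without solving the system.

A system $Ax+b=0$ in $m$ unknowns determines a Laplacian $L$ of size $m+1$. If the off-diagonal entries of $L$ are nonnegative, then so is the solution, by the Matrix-Tree Theorem. S\'aez, Feliu and Wiuf \cite{SFW} allowed negative entries. In their \emph{P-graphs}, every negative edge is compensated by positive edges with the same source, and the cycles obey two conditions, called (P1) and (P2) below. They proved that a P-graph forces a nonnegative solution over any partially ordered ring, and extended this to systems in a block form that accommodates conservation laws. These results are applied to reaction networks in \cite{SWF}. They are sufficient conditions, and they require a suitable multidigraph to be found first.

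Here we determine exactly which compensation schemes force a nonnegative solution. We encode a scheme by a multidigraph whose edges are coloured by the columns of $L$, and prove that it forces nonnegativity if and only if it has what we call a \emph{core} (Theorem~\ref{thm:main}). No assumption on the cycles is made in advance, and the condition can be checked in polynomial time. Two explicit criteria follow. The first consists of at most $m(m+1)$ linear inequalities, together with some vanishing conditions, on the entries of $L$, and holds whenever a P-graph exists (Theorem~\ref{thm:dom}). The second says that (P1) can be deleted and that (P2) is needed only for certain cycles of positive edges. If every node reaches $m+1$ along positive edges, then what remains is also necessary (Theorem~\ref{thm:P}). The result of \cite{SFW} on block systems is strengthened accordingly (Theorem~\ref{thm:block}).

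Sign patterns are a special case of our coloured multidigraphs, so the closest work besides \cite{SFW} is the theory of sign-solvability \cite{BS,KLM}. Its S-matrices were generalized to systems of cones, the S-systems, whose recognition is studied in \cite{KVL}. Lemma~\ref{lem:sign} below is in essence a statement about S-systems, and we do not claim it as new. Theorem~\ref{thm:main} goes further in two respects: it allows singular members of the family and vanishing components of the solution, and it holds over arbitrary partially ordered rings. The second point rests on a decomposition of the relevant minors into products of cut sums (Proposition~\ref{prop:formula}). The dominators used in Theorem~\ref{thm:dom} are a standard tool for flow graphs \cite{LT}.

Section~\ref{sec:prelim} fixes notation and recalls P-graphs. Section~\ref{sec:main} contains the exact criterion and its consequences, and Section~\ref{sec:block} treats block systems. The proofs of Proposition~\ref{prop:formula} and of the necessity part of Theorem~\ref{thm:main} are deferred to Section~\ref{sec:proofs}.

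\section{Preliminaries}\label{sec:prelim}

Throughout, $R$ is a nonzero commutative partially ordered ring with $1\ge 0$. We put $n=m+1$ and $\N=\{1,\dots,n\}$, and write $\delta_1,\dots,\delta_n$ for the unit vectors. The $j$-th column of a matrix $L$ is $L_j$, and for $U\subseteq\N$ we let
\[
L_j(U)=\sum_{i\in U}L_{ij}.
\]

\subsection{Multidigraphs}

An edge $e$ of a multidigraph has a source $s(e)$, a target $t(e)$ and a vector $\chi_e=\delta_{t(e)}-\delta_{s(e)}$. Paths and cycles are directed and do not repeat nodes. Self-edges are allowed and count as cycles. A strongly connected component is \emph{terminal} if no edge leaves it and \emph{initial} if no edge enters it. Forests and connected components refer to the underlying undirected graph. A tree is \emph{rooted} at $i$ if all its edges point towards $i$. We use two standard facts.
\begin{itemize}
\item[(F1)] The vectors of a set of edges are linearly independent if and only if the set is a forest. The vectors of a maximal forest are a $\Z$-basis of the lattice of integer vectors that sum to zero on each connected component.
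\item[(F2)] Every edge lies on a cycle if and only if $\sum_e\lambda_e\chi_e=0$ for some positive real numbers $\lambda_e$.
\end{itemize}
The \textbf{Laplacian} of a multidigraph on $\N$ with labeling $\pi\colon\E\to R$ is the matrix with columns $L_j=\sum_{s(e)=j}\pi(e)\chi_e$.

\subsection{Linear systems}

Let $A\in R^{m\times m}$ and $b\in R^m$. We call $A$ \emph{nonsingular} if $\det A$ is not a zero divisor, and then solve $Ax+b=0$ in the total ring of fractions of $R$. The solution is \textbf{nonnegative} if each component is a quotient of two elements of $R_{\ge0}$.

The Laplacian of the system is the $n\times n$ matrix $L$ with zero column sums whose first $m$ rows are $(A\,|\,b)$. Let $\Upsilon(i)$ be $(-1)^{i+1}$ times the minor of $(A\,|\,b)$ that omits column $i$. Then $\det A=(-1)^m\Upsilon(n)$ and
\begin{equation}\label{eq:cramer}
\sum_{j\in\N}\Upsilon(j)L_j=0,\qquad\text{so that}\qquad x_i=\frac{\Upsilon(i)}{\Upsilon(n)}
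\end{equation}
when $A$ is nonsingular. It is convenient to set $x_n=1$. If $L$ is the Laplacian of a labeled multidigraph, then the Matrix-Tree Theorem \cite{Tutte} states that $\Upsilon(i)$ is the sum of $\prod_{e\in\tau}\pi(e)$ over the spanning trees $\tau$ rooted at $i$.

\subsection{P-graphs}

\begin{definition}
A \textbf{pairing} $(\G,\mu)$ is a multidigraph $\G$ whose edges are divided into positive and negative ones, $\E=\E^+\sqcup\E^-$, together with pairwise disjoint nonempty sets $\mu(e)\subseteq\E^+$, $e\in\E^-$, such that all edges in $\mu(e)$ have source $s(e)$. A labeling $\pi$ is \textbf{admissible} if $\pi\ge0$ on $\E^+$, $\pi\le0$ on $\E^-$, and
\[
\pi(e)+\sum_{e'\in\mu(e)}\pi(e')\ge0\qquad\text{for all }e\in\E^-.
\]
We write $\G^+$ for the multidigraph with the same nodes and edge set $\E^+$.
\end{definition}

In these terms, a P-graph \cite[Definition 1]{SFW} is a pairing with an admissible labeling by nonzero elements such that:
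\begin{itemize}
\item[(P1)] no cycle of $\G$ has two or more negative edges;
\item[(P2)] if $e'\in\mu(e)$, then $t(e)$ lies on all cycles of $\G$ through $e'$.
\end{itemize}
The main theorem of \cite[Section 3]{SFW} states that the solution to a nonsingular system is nonnegative if $L$ is the Laplacian of a P-graph.

\begin{exa}
Let $m=3$, let $z_1,\dots,z_7$ be positive real numbers, and consider the system with Laplacian
\[
L=\left(\begin{array}{ccc|c}
-z_1&0&0&z_6\\
z_1&-z_2&-z_5&z_7\\
0&z_2+z_3&-z_4&-z_7\\ \hline
0&-z_3&z_4+z_5&-z_6
\end{array}\right).
\]
Every multidigraph with this Laplacian has a cycle $2\to4\to3\to2$ of three negative edges, so there is no P-graph. Nevertheless, with $q=z_2z_4+z_2z_5+z_3z_5$, the solution is
\[
x_1=\frac{z_6}{z_1},\qquad x_2=\frac{z_4z_6+z_4z_7+z_5z_7}{q},\qquad x_3=\frac{z_2z_6+z_3z_6+z_3z_7}{q}.
\]
\end{exa}

\section{Nonnegative solution to a linear system}\label{sec:main}

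\subsection{The exact criterion}

A negative edge $j\to u$ and a positive edge $j\to v$ with opposite labels add a multiple of $\delta_v-\delta_u$ to column $j$. They act as a single edge $u\to v$ that belongs to column $j$. This suggests separating the column of an edge from its source.

\begin{definition}
A \textbf{pattern} is a multidigraph $\D$ on $\N$ in which each edge $e$ has a colour $c(e)\in\N$. A set $U\subseteq\N$ is \emph{$j$-closed} if no edge of colour $j$ leaves $U$. A Laplacian $L$ over $R$ \textbf{conforms} to $\D$ if
\[
L_j(U)\ge0\qquad\text{for all $j\in\N$ and all $j$-closed sets $U$}.
\]
\end{definition}

Given a variable $\lambda_e$ for each edge of $\D$, let $L(\lambda)$ be the Laplacian with columns
\[
L_j(\lambda)=\sum_{c(e)=j}\lambda_e\chi_e,
\]
and let $A(\lambda)$ be its upper left $m\times m$ block. For a $j$-closed set $U$, the sum of column $j$ over $U$ is the \emph{cut sum}
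\[
\ell_{j,U}=\sum_{c(e)=j,\ e\text{ enters }U}\lambda_e .
\]
Hence $L(\lambda)$ conforms to $\D$ whenever $\lambda\ge0$. Over $\R$ all conforming Laplacians arise in this way, by Gale's flow theorem \cite{Gale}. For general $R$ we use only the following weaker fact.

\begin{lemma}\label{lem:span}
If $L$ conforms to $\D$, then $L=L(\lambda)$ for some $\lambda$ with entries in $R$, not necessarily nonnegative.
\end{lemma}

\begin{proof}
Let $U$ be a connected component of the graph formed by $\N$ and the edges of colour $j$. Both $U$ and its complement are $j$-closed, so $L_j(U)=0$. Thus $L_j$ is an $R$-linear combination of vectors $\delta_u-\delta_v$ with $u,v$ in a common component. Now apply (F1).
\end{proof}

We call $\D$ \emph{nonsingular} if $\det A(\lambda)$ is not the zero polynomial. By multilinearity and (F1), this means that $\D$ has a spanning tree with one edge of each colour $1,\dots,m$. For a set $S$ of colours, let $\D_S$ be the multidigraph on $\N$ formed by the edges with colour in $S$, and let $\rho(S)$ be the number of edges in a maximal forest of $\D_S$.

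\begin{definition}
A set $S$ of colours is \textbf{cyclic} if every edge of $\D_S$ lies on a cycle of $\D_S$. A \textbf{core} is an inclusion-minimal nonempty cyclic set $S$ that in addition satisfies $\rho(S)=|S|-1$.
\end{definition}

\begin{theorem}\label{thm:main}
For a nonsingular pattern $\D$, the following are equivalent.
\begin{enumerate}[(a)]
\item For all positive real $\lambda$ with $\det A(\lambda)\neq0$, the system with Laplacian $L(\lambda)$ has a nonnegative solution.
\item $\D$ has a core.
\item Over every partially ordered ring, every nonsingular system whose Laplacian conforms to $\D$ has a nonnegative solution.
\end{enumerate}
\end{theorem}

The implication (c)$\Rightarrow$(a) is immediate, and (a)$\Rightarrow$(b) is proved in Section~\ref{sec:necessity}. The implication (b)$\Rightarrow$(c) comes from a formula for the solution. Given a set $S$ of colours and $i\in S$, let
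\begin{equation}\label{eq:p}
p_i=\sum_{\zeta}\ \prod_{e\in\zeta}\lambda_e,
\end{equation}
where $\zeta$ runs over the forests consisting of exactly one edge of each colour in $S\setminus\{i\}$. Put $p_i=0$ for $i\notin S$.

\begin{proposition}\label{prop:formula}
Let $S$ be a core of a pattern $\D$.
\begin{enumerate}[(i)]
\item There is $\Delta\in\Z[\lambda]$ such that the minors of $L(\lambda)$ satisfy $\Upsilon(i)=\Delta p_i$ for all $i\in\N$. Moreover, $p_i\ne0$ for $i\in S$.
\item For $i\in S$, the polynomial $p_i$ is a sum of products $\prod_{j\in S\setminus\{i\}}\ell_{j,U_j}$ in which each $U_j$ is $j$-closed.
\end{enumerate}
\end{proposition}

See Sections~\ref{sec:factor} and \ref{sec:cuts} for the proof.

\begin{corollary}\label{cor:ring}
Let $S$ be a core of $\D$ and let $L$ conform to $\D$. Then there are $\Delta\in R$ and $w\in R_{\ge0}^n$, with $w_i=0$ for $i\notin S$, such that $\Upsilon(i)=\Delta w_i$ for all $i$. If $A$ is nonsingular, then $n\in S$ and the solution is $x_i=w_i/w_n$.
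\end{corollary}

\begin{proof}
Write $L=L(\lambda)$ by Lemma~\ref{lem:span} and put $w_i=p_i(\lambda)$. For $j$-closed $U$ we have $\ell_{j,U}(\lambda)=L_j(U)\ge0$, so $w_i\ge0$ by Proposition~\ref{prop:formula}(ii). If $A$ is nonsingular, then neither $\Delta$ nor $w_n$ is a zero divisor, and $\Delta$ cancels in \eqref{eq:cramer}.
\end{proof}

This proves (b)$\Rightarrow$(c). Note that Theorem~\ref{thm:main} is exact for the family of all systems conforming to a pattern. A single member of a family without a core may of course still have a nonnegative solution.

\begin{exb}
The matrix $L$ equals $L(z)$ for the pattern
\[
\begin{array}{c|c|c|c}
\text{colour }1&\text{colour }2&\text{colour }3&\text{colour }4\\ \hline
1\xrightarrow{z_1}2&2\xrightarrow{z_2}3,\ \ 4\xrightarrow{z_3}3&3\xrightarrow{z_4}4,\ \ 2\xrightarrow{z_5}4&4\xrightarrow{z_6}1,\ \ 3\xrightarrow{z_7}2
\end{array}
\]
which is strongly connected. Looking at node $1$, a cyclic set contains both or neither of the colours $1,4$. If it contains neither, then no edge enters node $2$, and the set is empty. If it contains both, then it needs colour $3$ to enter node $4$ and colour $2$ to enter node $3$. So $\N$ is a core. Formula \eqref{eq:p} gives, for instance, $p_4=z_1q$.
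\end{exb}

\begin{remark}
Condition (b) can be tested in polynomial time. Find a spanning tree $\tau$ with one edge of each colour $1,\dots,m$ by matroid intersection \cite{Edm}. Start with $S^*=\{n\}$. For each edge with colour in $S^*$, add to $S^*$ the colours on the undirected path of $\tau$ between its endpoints, and repeat until nothing changes. Then $\rho(S^*)=|S^*|-1$.

The set $S^*$ is the only possible core. Indeed, a core $S$ contains $n$ because $\Delta p_n\ne0$. The edges of $\tau$ with colour in $S$ therefore form a maximal forest of $\D_S$, and hence $S^*\subseteq S$. Since $p_i\neq0$ for $i\in S$, every proper subset $T$ of $S$ has $\rho(T)\ge|T|$. Thus $S^*=S$.

It remains to check that $S^*$ is cyclic and that no set $T=S^*\setminus\{k\}$, $k\in S^*$, has a nonempty cyclic subset. The largest cyclic subset of $T$ is found by repeatedly removing from $T$ a colour with an edge on no cycle of $\D_T$.
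\end{remark}

\begin{remark}
Having a core is unaffected by renumbering the nodes while keeping the colours. So the criterion, unlike the existence of a P-graph, does not depend on the order of the equations. A sign pattern for $(A\,|\,b)$ is encoded by an edge $n\to i$ of colour $j$ for each positive entry $(i,j)$, and an edge $i\to n$ of colour $j$ for each negative one.
\end{remark}

We now return to pairings. The pattern $\D(\G,\mu)$ consists of the positive edges of $\G$, each coloured by its source, and of an edge $t(e)\to t(e')$ of colour $s(e)$ for each $e\in\E^-$ and $e'\in\mu(e)$.

\begin{lemma}\label{lem:pairing}
The Laplacian of an admissible labeling of $(\G,\mu)$ conforms to $\D(\G,\mu)$. For positive real $\lambda$, the matrix $L(\lambda)$ is the Laplacian of an admissible labeling with nonzero labels.
\end{lemma}

\begin{proof}
Let $U$ be $j$-closed. If $j\in U$, then $-L_j(U)$ is the sum of the labels of the edges of $\G$ from $j$ to $\N\setminus U$, and these edges are all negative. If $j\notin U$, then $L_j(U)$ is the sum of the labels of the edges from $j$ to $U$. With each negative edge $e$, this sum includes all of $\mu(e)$. In both cases $L_j(U)\ge0$.

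For the second claim, let $\lambda_{ee'}$ be the variable of the edge $t(e)\to t(e')$. Label $e'\in\mu(e)$ by $\lambda_{e'}+\lambda_{ee'}$, label $e$ by $-\sum_{e'\in\mu(e)}\lambda_{ee'}$, and label any other positive edge $f$ by $\lambda_f$.
\end{proof}

Lemmas~\ref{lem:span} and \ref{lem:pairing} and Theorem~\ref{thm:main} give the exact replacement for (P1) and (P2).

\begin{corollary}\label{cor:pairing}
Let $(\G,\mu)$ be a pairing such that $\det A\neq0$ for some admissible real labeling. The solution is nonnegative for all admissible labelings with $A$ nonsingular if and only if $\D(\G,\mu)$ has a core. This holds both for real labelings and for labelings in arbitrary partially ordered rings.
\end{corollary}

\subsection{Dominators and P-graphs}

The next criterion involves only the entries of $L$. Let $\HH$ be the digraph on $\N$ with an edge $j\to i$, $i\neq j$, whenever $L_{ij}\notin R_{\le0}$. Let $Y$ be a terminal component of $\HH$. For distinct $j,u\in Y$, define the set of nodes \emph{dominated} by $u$,
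\[
\Dom_j(u)=\{v\in Y\mid\text{every path from $v$ to $j$ in $\HH$ contains }u\}.
\]
It contains $u$ but not $j$.

For fixed $j$, any two of these sets are disjoint or nested. To see this, let $v\in\Dom_j(u)\cap\Dom_j(u')$ with $u\ne u'$, and say that $u$ precedes $u'$ on some path from $v$ to $j$. A path from $u$ to $j$ avoiding $u'$ would yield one from $v$ to $j$ avoiding $u'$. Hence $u\in\Dom_j(u')$, and so $\Dom_j(u)\subseteq\Dom_j(u')$.

\begin{theorem}\label{thm:dom}
Assume that for a terminal component $Y$ of $\HH$ and all $j\in Y$,
\begin{equation}\label{eq:dom}
L_{ij}=0\quad\text{for }i\notin Y,\qquad\qquad L_j(\Dom_j(u))\ge0\quad\text{for }u\in Y\setminus\{j\}.
\end{equation}
Then $\Upsilon(i)=\Delta w_i$ for some $\Delta\in R$ and some $w\in R^n_{\ge0}$ supported in $Y$. In particular, if $A$ is nonsingular, then the solution is nonnegative.
\end{theorem}

\begin{proof}
Define a pattern $\D$ as follows. A colour $j\notin Y$ has an edge $u\to v$ for all $u,v\in\N$. A colour $j\in Y$ has an edge $u\to v$ whenever $j\to v$ is an edge of $\HH$ and $u$ lies on every path from $v$ to $j$ in $\HH$. This includes $u=j$. By Corollary~\ref{cor:ring}, it suffices to show that $L$ conforms to $\D$ and that $Y$ is a core.

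For $j\notin Y$ the only $j$-closed sets are $\emptyset$ and $\N$, so there is nothing to check. Let $j\in Y$ and let $U$ be $j$-closed. If $j\in U$, then $U$ contains all out-neighbours of $j$ in $\HH$, and $L_j(U)=-L_j(\N\setminus U)\ge0$. If $j\notin U$, let $U'$ be the union of the sets $\Dom_j(u)$ with $u\in U\cap Y$. It is a disjoint union of some of them, so $L_j(U')\ge0$. Since $U$ is $j$-closed, $U'\setminus U$ contains no out-neighbour of $j$, and it does not contain $j$. Therefore
\[
L_j(U)=L_j(U\cap Y)=L_j(U')-L_j(U'\setminus U)\ge0 .
\]

All edges of $\D_Y$ have both endpoints in $Y$, and they include the edges of $\HH$ within $Y$. So $Y$ is cyclic and $\rho(Y)=|Y|-1$. Let $\emptyset\ne T\subsetneq Y$, and let $X$ be an initial component of the subgraph of $\HH$ induced by $T$. Consider an edge $u\to v$ of colour $j\in T$ with $v\in X$. As $j\to v$ is an edge of $\HH$, we have $j\in X$. Then there is a path from $v$ to $j$ inside $X$, and it contains $u$. Hence no edge of $\D_T$ enters $X$. On the other hand, some edge of $\HH$ leaves $X$, because $X\subsetneq Y$. This edge belongs to $\D_T$ and lies on no cycle of $\D_T$. Thus $T$ is not cyclic, and $Y$ is a core.
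\end{proof}

For a pairing $(\G,\mu)$ and a terminal component $Y$ of $\G^+$, consider the condition
\begin{itemize}
\item[(W)] if $s(e)\in Y$ and $e'\in\mu(e)$, then $t(e)$ lies on all cycles of $\G^+$ through $e'$.
\end{itemize}
It follows from (P2) for every choice of $Y$. It places no restriction on cycles that contain negative edges.

\begin{theorem}\label{thm:P}
Let $(\G,\mu)$ be a pairing and $Y$ a terminal component of $\G^+$.
\begin{enumerate}[(i)]
\item If (W) holds, then the Laplacian of every admissible labeling in $R$ satisfies \eqref{eq:dom} for a terminal component $Y'\subseteq Y$ of $\HH$. In particular, the solution is nonnegative if $A$ is nonsingular.
\item Assume that every node has a path to $n$ in $\G^+$. If (W) fails, then for some admissible labeling by nonzero real numbers, $\det A\ne0$ and the solution has a negative component.
\end{enumerate}
\end{theorem}

\begin{proof}
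(i) Each edge of $\HH$ is parallel to a positive edge of $\G$. So no edge of $\HH$ leaves $Y$, and $Y$ contains a terminal component $Y'$ of $\HH$. Dominated sets will be taken in $Y'$.

Fix $j\in Y'$, and let $e'\in\mu(e)$ with $s(e)=j$ and $t(e')\in Y'$. Any path from $t(e')$ to $j$ in $\HH$ gives a cycle of $\G^+$ through $e'$, and hence contains $t(e)$. Such paths exist and stay in $Y'$. It follows that $t(e)\in Y'$, and that $t(e)\in\Dom_j(u)$ implies $t(e')\in\Dom_j(u)$. Consequently, the sets
\[
\N\setminus Y'\qquad\text{and}\qquad\Dom_j(u)\cup(\N\setminus Y'),
\]
which do not contain $j$, are $j$-closed in $\D(\G,\mu)$. By Lemma~\ref{lem:pairing}, the sum of column $j$ over either set is nonnegative. All terms of the first sum are nonpositive, so they vanish. The second sum then equals $L_j(\Dom_j(u))$. This proves \eqref{eq:dom}.

(ii) We have $n\in Y$, so every node has a path in $\G^+$ to every node of $Y$. Choose $e'\in\mu(e)$ with $j=s(e)\in Y$ and a cycle $Z$ of $\G^+$ through $e'$ that avoids $u=t(e)$. For $\alpha\ge0$, label $e$ by $-\alpha$, $e'$ by $1+\alpha$, the other positive edges by $1$ and the other negative edges by $0$. This labeling is admissible. By the Matrix-Tree Theorem, $\Upsilon(j)$ is positive and independent of $\alpha$.

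To find the coefficient of $\alpha$ in $\Upsilon(u)$, we count forests with two trees, as is done for Markov chain sensitivities in \cite{Chem}. Consider the spanning forests of $\G^+$ made of a tree rooted at $j$ and a tree rooted at $u$. Adding $e$ to such a forest always gives a tree rooted at $u$. Adding $e'$ does so exactly when $t(e')$ is in the tree of $u$. The coefficient of $\alpha$ is therefore minus the number of forests with $t(e')$ in the tree of $j$. There is at least one: start with the path $Z\setminus\{e'\}$ and the isolated node $u$, and attach the remaining nodes one at a time, which is possible because they all have a path to $j$. Hence $\Upsilon(u)<0<\Upsilon(j)$ for large $\alpha$.

The admissible real labelings form a convex cone with nonempty interior. The polynomial $\Upsilon(n)$ in the labels is nonzero, being positive at the labeling with $\alpha=0$. After a small perturbation into the interior, all labels are nonzero, $\Upsilon(n)\ne0$, and $x_ux_j<0$.
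\end{proof}

\begin{exc}
The positive edges are $1\to2$, $2\to3$, $3\to4$, $4\to1$ and $4\to2$. Pair the negative edges $2\to4$, $3\to2$ and $4\to3$ with $2\to3$, $3\to4$ and $4\to2$, respectively. Both cycles of $\G^+$ contain the nodes $2,3,4$, so (W) holds. Conditions (P1) and (P2) both fail, the latter because of the cycle $2\to3\to2$. In Theorem~\ref{thm:dom}, the only inequalities that involve negative entries are
\[
L_2(\{3,4\})=z_2\ge0,\qquad L_3(\{1,2,4\})=z_4\ge0,\qquad L_4(\{1,2,3\})=z_6\ge0 .
\]
\end{exc}

\begin{remark}
For a P-graph, the proof in \cite{SFW} shows that each $\Upsilon(i)$ is nonnegative. Without (P1) this can fail, which explains the factor $\Delta$. For example, take $b=0$ and
\[
A=-\begin{pmatrix}z_1&z_4\\z_2&z_3\end{pmatrix},\qquad z_1,\dots,z_4>0,
\]
and pair $1\to2$ with $1\to3$ and $2\to1$ with $2\to3$. Then (P2) holds, but $\det A$ takes both signs.
\end{remark}

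\section{An extension to systems in block form}\label{sec:block}

We recall the setting of \cite[Section 4]{SFW}. Let $\N=\N_0\sqcup\dots\sqcup\N_d$, with chosen nodes $j_i\in\N_i$ and $j_0=n$. For $i\ge1$, assume that:
\begin{itemize}
\item the rows of $A$ indexed by $\N_i$ vanish outside the columns indexed by $\N_i$;
\item $b_k=0$ for $k\in\N_i\setminus\{j_i\}$;
\item row $j_i$ of $A$ is nonnegative, and $b_{j_i}\le0$.
\end{itemize}
A labeled multidigraph $\G$ on $\N$ is \emph{$A$-compatible} if no edge enters any of $\N_1,\dots,\N_d$ from outside, and its Laplacian agrees with $(A\,|\,b)$ in all rows other than $j_0,\dots,j_d$. It is shown in \cite{SFW} that the solution is nonnegative if $A$ is nonsingular and there is an $A$-compatible P-graph such that
\begin{itemize}
\item[($*$)] for $i\ge1$, no path that starts at $j_i$ and avoids $n$ has a negative edge.
\end{itemize}

Let $(\G,\mu)$ be an $A$-compatible pairing. For $i\ge0$, let $\kappa_i\colon\N\to\N_i$ fix $\N_i$ and send all other nodes to $j_i$. For $i\ge1$, let $\G_i$ be the pairing on $\N_i$ obtained by applying $\kappa_i$ to the endpoints of the edges with source in $\N_i$, and choose a terminal component $Y_i$ of $\G_i^+$. Let $\G_0$ be the pairing on $\N_0$ obtained by applying $\kappa_0$ to the endpoints of the edges with source in $\N_0\cup Y_1\cup\dots\cup Y_d$, and choose a terminal component $Y_0$ of $\G_0^+$. Signs and $\mu$ are inherited from $\G$.

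\begin{theorem}\label{thm:block}
Let $A$ be nonsingular and let $(\G,\mu)$ be an $A$-compatible pairing with an admissible labeling. If (W) holds for $\G_i$ and $Y_i$, $i=0,\dots,d$, then the solution is nonnegative. This hypothesis is satisfied whenever ($*$) holds and (P2) holds for the cycles of $\G^+$.
\end{theorem}

\begin{proof}
The matrix $A$ is block triangular, with diagonal blocks $A_i$ indexed by $\N_i\setminus\{n\}$. All these blocks are nonsingular.

Let $i\ge1$. The rows of $A_i$ other than $j_i$ are rows of the Laplacian of $\G_i$. By Theorems~\ref{thm:P}(i) and \ref{thm:dom}, their vector of signed maximal minors is $\Delta_iw$, with $w\ge0$ supported in $Y_i$. Expansion along row $j_i$ gives
\[
\det A_i=\pm\Delta_i\sigma_i,\qquad\text{where }\ \sigma_i=\sum_{k\in\N_i}a_{j_ik}w_k\ge0 .
\]
Thus $\Delta_i$ and $\sigma_i$ are not zero divisors, and $x_k=-b_{j_i}w_k/\sigma_i$ for $k\in\N_i$.

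Put $\sigma=\sigma_1\cdots\sigma_d$. Then $\sigma x_k\in R_{\ge0}$ for all $k\notin\N_0\setminus\{n\}$. In $\G_0$, multiply the label of each edge whose original source is such a node $k$ by $\sigma x_k$. The new labeling is admissible. The system it defines has coefficient matrix $A_0$ and is solved by $(\sigma x_k)_{k\in\N_0\setminus\{n\}}$, because $x_k=0$ for $k\in\N_i\setminus Y_i$, $i\ge1$. By Theorem~\ref{thm:P}(i), the remaining components are nonnegative too.

We turn to the last claim. Condition ($*$) implies:
\begin{itemize}
\item[($**$)] if $e\in\E^-$ and $P$ is a path in $\G^+$ from some $j_h$, $h\ge1$, to $s(e)$ that avoids $n$, then $t(e)$ lies on $P$ or equals $n$.
\end{itemize}
Let $Z$ be a cycle of $\G_i^+$ through $e'\in\mu(e)$. We show that $\kappa_i(t(e))$ lies on $Z$, where $s$ and $t$ refer to $\G$. If $\kappa_i$ has moved no endpoint of an edge of $Z$, then $Z$ is a cycle of $\G^+$ and (P2) applies. Otherwise $Z$ passes through $j_i$.

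If $i\ge1$, then only targets are moved, and they are moved to $j_i$. So the part of $Z$ from $j_i$ to $s(e)$ is a path in $\G^+$. Apply ($**$) and note that $\kappa_i(n)=j_i$.

If $i=0$, then an edge with a moved endpoint has a moved source. So the edge $f$ by which $Z$ leaves $n$ has $s(f)\in Y_h$ for some $h\ge1$. Suppose first that $j_h\in Y_h$. A path from $j_h$ to $s(f)$ in $\G_h^+$ is also a path in $\G^+$. Continuing it along $Z$ up to $s(e)$ gives a path $P$ in $\G^+$ that avoids $n$ and has $\kappa_0(P)\subseteq Z$, and ($**$) applies. Suppose next that $j_h\notin Y_h$. Then $\kappa_h$ moves no positive edge with source in $Y_h$, so $f$ lies on a cycle of $\G^+$ inside $Y_h$. Hence $f$ is a self-edge of $\G_0$, and $f=e'$. Now (P2) gives $t(e)\in Y_h$, and $\kappa_0(t(e))=n$ lies on $Z$.
\end{proof}

\begin{exd}
For positive $z_1,\dots,z_5$, consider
\[
x_1-z_5=0,\qquad(z_1+z_2)x_1-z_3x_2=0,\qquad-z_1x_1+z_3x_2-z_4x_3=0,
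\]
with $d=1$ and $\N_1=\{1\}$. Every $A$-compatible multidigraph has a negative edge $1\to3$, so ($*$) fails. Take the positive edges $1\to2$, $2\to3$, $3\to4$ and pair $1\to3$ with $1\to2$. Then $\G_1$ has a single node and $\G_0^+$ is the cycle $4\to2\to3\to4$, so Theorem~\ref{thm:block} applies. Indeed, $x_3=z_2z_5/z_4$.
\end{exd}

\begin{remark}
An exact criterion is available for block systems as well. In $\D(\G,\mu)$, move every endpoint in $\{j_1,\dots,j_d\}$ to $n$ and keep the colours. For $i\ge1$, add an edge $n\to j_i$ of colour $k$ if $a_{j_ik}\ne0$, and an edge $j_i\to n$ of colour $n$ if $b_{j_i}\ne0$. The preimage of a $k$-closed set under the moving map is $k$-closed in $\D(\G,\mu)$. By Lemma~\ref{lem:pairing}, the Laplacian of the system therefore conforms to the new pattern, and every positive real $\lambda$ gives a block system with the same pairing and the same supports in the rows $j_1,\dots,j_d$. Theorem~\ref{thm:main} thus decides whether all such nonsingular systems have a nonnegative solution.
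\end{remark}

\section{The proofs of Proposition \ref{prop:formula} and Theorem \ref{thm:main}}\label{sec:proofs}

\subsection{Factoring the minors (Proposition \ref{prop:formula}(i))}\label{sec:factor}

Let $S$ be a set of colours with $\rho(S)=|S|-1$, and let $W$ be the span of the vectors $\chi_e$ with $c(e)\in S$. Fix a maximal forest of $\D_S$. For $|S|-1$ vectors $\xi_1,\xi_2,\ldots$ in $W$, let $[\xi_1,\xi_2,\dots]$ be their determinant in the basis given by this forest. If each of them has the form $\delta_u-\delta_v$ with $u,v$ in a common connected component of $\D_S$, then by (F1)
\begin{equation}\label{eq:unimod}
[\xi_1,\xi_2,\dots]=\begin{cases}\pm1&\text{if the pairs $\{u,v\}$ form a forest},\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $M(\lambda)$ be the $(|S|-1)\times|S|$ matrix of coordinates of the columns $L_j(\lambda)$, $j\in S$. Let $q=(q_i)_{i\in S}$ be its vector of signed maximal minors, so that $M(\lambda)q=0$, and put $q_i=0$ for $i\notin S$.

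The polynomial $q_i$ involves only variables with colour in $S\setminus\{i\}$. By multilinearity and \eqref{eq:unimod}, it has the same monomials as $p_i$, with coefficients $\pm1$. The coefficient of a monomial is the value of $q_i$ at the indicator vector of the corresponding forest. By continuity, for $\varepsilon=\pm1$,
\begin{equation}\label{eq:coef}
\varepsilon q_i\ge0\text{ for all positive real }\lambda\quad\Longrightarrow\quad\varepsilon q_i=p_i .
\end{equation}

\begin{lemma}\label{lem:factor}
There is $\Delta\in\Z[\lambda]$ such that $\Upsilon(i)=\Delta q_i$ for all $i\in\N$.
\end{lemma}

\begin{proof}
Extend the chosen forest to a spanning tree on $\N$, using arbitrary pairs of nodes. Its vectors are a $\Z$-basis of the integer vectors with sum zero. So are the vectors $\delta_i-\delta_n$, $i\le m$, in which the columns of $L(\lambda)$ have coordinates $(A\,|\,b)$. Change to the basis of the tree and list the columns in $S$ first. Up to this reordering, the vector of signed maximal minors changes only by a global sign, and the matrix becomes
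\[
\begin{pmatrix}M(\lambda)&*\\0&M'\end{pmatrix}
\]
with $M'$ square. Omitting a column outside $S$ leaves $|S|$ dependent columns and gives a zero minor. The other minors give the claim with $\Delta=\pm\det M'$.
\end{proof}

\begin{lemma}\label{lem:sign}
The set $S$ is a core if and only if there is $\varepsilon=\pm1$ such that $\varepsilon q_i(\lambda)>0$ for all $i\in S$ and all positive real $\lambda$.
\end{lemma}

\begin{proof}
The equation $M(\lambda)x=0$ means $\sum_{c(e)\in S}\lambda_ex_{c(e)}\chi_e=0$. By (F2), a set $T\subseteq S$ is therefore cyclic if and only if it is the support of a nonnegative vector in $\ker M(\lambda)$ for some positive $\lambda$. If $\varepsilon q(\lambda)$ is always positive, then it always spans the kernel, and $S$ is a core.

Conversely, let $S$ be a core. For positive $\lambda$, every nonzero nonnegative vector in $\ker M(\lambda)$ is then positive. Let $\Omega$ be the set of positive $\lambda$ for which there is such a vector. It is nonempty because $S$ is cyclic. It is closed in the positive orthant, since the vectors can be normalized to lie in the standard simplex.

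For $\lambda\in\Omega$ the kernel has dimension one. Otherwise we could move from a positive kernel vector, within the kernel, to a nonzero vector on the boundary of the orthant. So $q(\lambda)$ spans the kernel, and its entries are nonzero and of equal sign. This persists near $\lambda$, so $\Omega$ is open. By connectedness, $\Omega$ is the whole orthant and the sign is constant.
\end{proof}

Lemmas~\ref{lem:factor} and \ref{lem:sign}, with \eqref{eq:coef}, prove Proposition~\ref{prop:formula}(i). They also give, for a core $S$,
\begin{equation}\label{eq:kernel}
\sum_{j\in S}p_jL_j(\lambda)=0 .
\end{equation}

\subsection{Products of cut sums (Proposition \ref{prop:formula}(ii))}\label{sec:cuts}

Let $S$ be a core. We shall fix the variables one colour at a time. Fixing them at positive rational values would give the decomposition with rational coefficients, which is not enough for a general ring. To get integer coefficients we use values of widely different sizes.

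Order the field $\F=\mathbb{Q}(\omega)$ by the sign for large $\omega$. Call an element \emph{monic} if it is a quotient of two monic polynomials. Monic elements are positive and form a multiplicative group. Number the edges $1,2,\dots$ and put
\[
\theta_e=\omega^{2^e},\qquad y_j=L_j(\theta).
\]
Different sets of edges give different products $\prod_e\theta_e$. We now regard $W$ as a vector space over $\F$. Each $p_i$, $i\in S$, is nonzero and has nonnegative coefficients. Hence, for all positive $\lambda$ over $\F$,
\begin{equation}\label{eq:basis}
\text{any $|S|-1$ of the vectors $L_j(\lambda)$, $j\in S$, form a basis of $W$.}
\end{equation}

We need two facts on polyhedral cones \cite[Chapters 7 and 8]{Sch}, both valid over any ordered field. Stiemke's lemma states that for finitely many vectors, either some combination with positive coefficients vanishes, or some linear form is nonnegative on all of them and positive on at least one. Secondly, a nonzero pointed cone given by finitely many inequalities in a space of dimension $k$ has an extreme ray, on which $k-1$ linearly independent ones among them are equalities.

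For $F\subseteq S$, let $p_i^F$ be obtained from $p_i$ by setting $\lambda_e=\theta_e$ whenever $c(e)\in F$.

\begin{lemma}\label{lem:cuts}
Let $S=F\sqcup J\sqcup\{r\}$. Then $p_r^F$ is a sum of terms $\gamma\prod_{j\in J}\ell_{j,U_j}$, where $\gamma$ is monic and each $U_j$ is $j$-closed.
\end{lemma}

\begin{proof}
We use induction on $|J|$. If $J=\emptyset$, then $p_r^F$ is a sum of powers of $\omega$.

Let $J\ne\emptyset$. Let $K$ be the cone of linear forms $\phi$ on $W$ such that
\[
\phi(y_f)=0\quad\text{for }f\in F,\qquad\qquad\phi(\chi_e)\ge0\quad\text{for }c(e)\in J .
\]
By \eqref{eq:basis}, the quotient of $W$ by the span of the $y_f$ has dimension $|J|$ and is spanned by the $\chi_e$ with $c(e)\in J$. Hence $K$ is pointed. Also by \eqref{eq:basis}, no combination of these $\chi_e$ with positive coefficients vanishes in the quotient. Hence $K\ne\{0\}$ by Stiemke's lemma.

Let $\phi$ span an extreme ray of $K$. Its kernel has a basis $\xi_1,\dots,\xi_{|S|-2}$ consisting of the $y_f$, $f\in F$, and of $|J|-1$ vectors $\chi_e$. After positive scaling,
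\[
\phi(\xi)=\pm[\xi_1,\dots,\xi_{|S|-2},\xi].
\]
Take $\xi=y_r$, or $\xi=\delta_u-\delta_v$ with $u,v$ in a common connected component of $\D_S$. By multilinearity and \eqref{eq:unimod}, $\phi(\xi)$ is a sum of distinct powers of $\omega$ with coefficients $\pm1$. So for these $\xi$, the value $\phi(\xi)$ is zero, monic, or the negative of a monic element.

In \eqref{eq:kernel}, set $\lambda_e=\theta_e$ for $c(e)\in F\cup\{r\}$ and apply $\phi$. Since $p_r$ has no variable of colour $r$, we obtain
\begin{equation}\label{eq:rec}
-\phi(y_r)\,p_r^F=\sum_{j\in J}\phi(L_j(\lambda))\,p_j^{F\cup\{r\}} .
\end{equation}
The right side is positive at $\lambda=\theta$, because $\phi(\chi_e)>0$ for some $e$ with $c(e)\in J$. Hence $-\phi(y_r)$ is positive, and so it is monic.

Next we decompose $\phi(L_j(\lambda))$ for $j\in J$. In each connected component $C$ of $\D_S$, fix a node $o$ and put $h(u)=\phi(\delta_u-\delta_o)$. Let $h_0<\dots<h_k$ be the values of $h$ on $C$, and let $C_i=\{u\in C\mid h(u)\ge h_i\}$. Each difference $h_i-h_{i-1}$ is a positive value $\phi(\delta_u-\delta_v)$, and hence monic. The function $h$ does not decrease along edges of colour $j$, so $C_i$ is $j$-closed. For such an edge $e$ in $C$, the value $\phi(\chi_e)$ is the sum of $h_i-h_{i-1}$ over the sets $C_i$ that $e$ enters. Therefore
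\[
\phi(L_j(\lambda))=\sum_C\sum_{i\ge1}(h_i-h_{i-1})\,\ell_{j,C_i}.
\]
Insert this in \eqref{eq:rec}, apply the induction hypothesis to each $p_j^{F\cup\{r\}}$, and divide by $-\phi(y_r)$.
\end{proof}

Taking $F=\emptyset$, we get $p_r=\sum_\alpha\gamma_\alpha\Pi_\alpha$, where the $\gamma_\alpha$ are monic and the $\Pi_\alpha$ are products of cut sums of the required form. Discard the terms with $\Pi_\alpha=0$. The coefficients of $\Pi_\alpha$ are nonnegative integers and those of $p_r$ are $0$ or $1$. Comparing the coefficients of a monomial of $\Pi_\alpha$ shows that $0<\gamma_\alpha\le1$. A monic element that is at most $1$ tends to $0$ or $1$ as $\omega\to\infty$. In the limit, $p_r$ is the sum of some of the $\Pi_\alpha$. This proves Proposition~\ref{prop:formula}(ii).\qed

\subsection{Necessity of a core (Theorem \ref{thm:main}, (a)$\Rightarrow$(b))}\label{sec:necessity}

Let $\D$ be nonsingular and assume (a). Let $S$ be the set of $i$ for which $\Upsilon(i)\in\Z[\lambda]$ is not the zero polynomial. Then $n\in S$. We show that $S$ is a core.

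Call a positive real vector $\lambda$ \emph{generic} if $\Upsilon(i)\neq0$ at $\lambda$ for all $i\in S$. Generic vectors are dense in the positive orthant. By \eqref{eq:cramer}, $\sum_{j\in S}\Upsilon(j)L_j(\lambda)=0$. At a generic point, the columns $L_j(\lambda)$ with $j\in S$ thus span a space $V$ of dimension $|S|-1$, as those with $j\neq n$ are independent. Differentiating the same identity with respect to $\lambda_e$, where $c(e)\in S$, gives
\[
\Upsilon(c(e))\,\chi_e=-\sum_{j\in S}\frac{\partial\Upsilon(j)}{\partial\lambda_e}\,L_j(\lambda)\ \in V .
\]
So $V$ is the span of the vectors $\chi_e$ with $c(e)\in S$, and $\rho(S)=|S|-1$.

Section~\ref{sec:factor} now applies to $S$. In particular $\Upsilon(i)=\Delta q_i$, and $q_i\ne0$ for $i\in S$. At a generic $\lambda$ the solution is $x_i=q_i/q_n$. By (a), the nonzero numbers $q_i(\lambda)$, $i\in S$, have a common sign $\varepsilon(\lambda)$.

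We claim that this sign is constant. Suppose that two generic vectors differ only in the variables of one colour $k$. If $k\in S$, then $q_k$ has the same value at both. If $k\notin S$, then all $q_i$ do. In either case the two signs agree.

Now let $\lambda,\lambda'$ be any generic vectors. For $k=0,\dots,n$, let $\lambda^k$ agree with $\lambda'$ on the colours $1,\dots,k$ and with $\lambda$ on the others. After a small perturbation of $(\lambda,\lambda')$, which changes neither $\varepsilon(\lambda)$ nor $\varepsilon(\lambda')$, all $\lambda^k$ are generic. Consecutive ones differ in one colour only, so $\varepsilon(\lambda)=\varepsilon(\lambda')$.

Let $\varepsilon$ be the common sign. By density, $\varepsilon q_i\ge0$ on the positive orthant, and \eqref{eq:coef} gives $\varepsilon q_i=p_i$. For $i\in S$ this polynomial is nonzero and has nonnegative coefficients, so it is positive on the whole positive orthant. By Lemma~\ref{lem:sign}, $S$ is a core.\qed

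\end{document}
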